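# Eigenvalues of universal covering trees by rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks, Garza-Vargas and Mukherjee, extending work of Aomoto, characterized the eigenvalues of a periodic Jacobi operator on the universal cover of a finite graph and computed their masses. We give a short, self-contained proof of the whole theorem. Aomoto's index formula and its converse both follow from one application of rank–nullity on the infinite tree. The rank is found by cutting an eigenvector at an edge. The proof uses no Green functions, auxiliary graphs or approximation by finite covers, and it does not distinguish isolated from embedded eigenvalues.

## 1. The theorem

Let $G$ be a finite connected multigraph with vertex set $V$. Loops and pairs of parallel edges are allowed and count as cycles. Each edge has two orientations $e,\bar e$, and $e$ runs from $o(e)$ to $t(e)$. Given a real potential $b$ and nonzero complex weights with $a_{\bar e}=\overline{a_e}$, the Jacobi operator of $G$ is

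$$
(A_Gf)(v)=b_vf(v)+\sum_{t(e)=v}a_e f(o(e)).
$$

Subgraphs and covers inherit the weights and potential, and so have Jacobi operators of their own.

Let $\pi:T\to G$ be the universal cover. The operator $A_T$ is bounded and self-adjoint on $\ell^2(T)$. Let $F$ consist of one vertex from each fibre of $\pi$. The *density of states* $\mu$ is the average of the spectral measures of $A_T$ at the vertices of $F$.

Fix $\lambda\in\mathbb R$. Put $H=A_T-\lambda$ and $K=\ker H$, and let $P$ be the orthogonal projection onto $K$. We want to compute

$$
m:=|V|\,\mu\{\lambda\}=\sum_{x\in F}\|P\delta_x\|^2 .
$$

The *Aomoto set* is

$$
X=\{\pi(x): f(x)\ne0\text{ for some }f\in K\}\subseteq V .
$$

For $Y\subseteq V$, let $\operatorname{cc}(Y)$ be the number of components of the induced subgraph $G[Y]$. Let $\partial Y$ be the set of vertices outside $Y$ with a neighbour in $Y$, and put

$$
\operatorname{ind}Y=\operatorname{cc}(Y)-|\partial Y| .
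$$

Call $Y$ *admissible* if $G[Y]$ is a forest and $\lambda$ is an eigenvalue of $A_S$ for every component $S$ of $G[Y]$. The empty set is admissible and has index $0$.

**Theorem 1** (Aomoto [1]; Banks, Garza-Vargas and Mukherjee [4]).

* **(a)** $X$ is admissible. On each component of $G[X]$, the eigenvalue $\lambda$ is simple and its eigenvector vanishes nowhere.
* **(b)** $m=\operatorname{ind}X$.
* **(c)** $m\ge\operatorname{ind}Y$ for every admissible $Y$. If equality holds, then $X\subseteq Y$.
* **(d)** $\lambda$ has multiplicity at least $m$ for $A_G$. In every $n$-sheeted cover of $G$, it has multiplicity at least $(n-1)m$ on the functions that sum to zero on each fibre, and hence at least $nm$ in total.

In particular,

$$
\mu\{\lambda\}=\frac1{|V|}\max\{\operatorname{ind}Y: Y\text{ admissible}\},
$$

and **$\lambda$ is an eigenvalue of $A_T$ if and only if some admissible set has positive index.** The point spectrum can therefore be found by inspecting the finitely many induced forests of $G$.

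Theorem 1 contains Theorems 3.1–3.3 and Corollary 3.4 of [4]. The equality clause in (c) is a small addition: the maximizer need not be unique, as noted in [4], but $X$ is the least one.

The assumption $a_e\ne0$ is implicit in [4], and (a) fails without it, for example on a cycle with $a=b=0$. Edges of weight zero should simply be deleted. We do this in Section 4, where we prove the remaining main result of [4], the generic absence of point spectrum.

## 2. Earlier proofs and what is new

**Earlier proofs.**

* Aomoto [1] proved the index formula (b) by analysing coupled equations for Green functions. Avni, Breuer and Simon [2, §8] asked for a natural, easily understood proof.
* Banks, Garza-Vargas and Mukherjee [4] proved the full characterization. The ingredients of their proof are listed in the table below.
* Salez [13] proved the analogues of (a) and (b) for adjacency operators of unimodular random trees. He uses a four-case analysis of the boundary behaviour of half-tree resolvents, a list of reciprocity relations, and mass transport. Bencs and Mészáros [5] extended much of this to matching measures.
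* Banks, Breuer, Garza-Vargas, Seelig and Simon [3] sketched a proof of (b) by counting zeros and poles in a product formula for Green functions. The arXiv version treats isolated eigenvalues.

More recent papers use the theorem as an input [8, 14] or adapt the method of [4] to quantum graphs [6]. There are also deep general theorems on kernel dimensions over free groups [9, 11]. We use none of these results.

**What is new.** The contribution is the proof. An eigenvector has one free coefficient on each lifted component of $G[X]$, and it must satisfy one linear equation at each lifted boundary vertex. So (b) says that these equations are independent. The main observation is that this independence is immediate: *an eigenvector cut at a boundary edge violates exactly one of the equations.* Once this is seen, the count can be done directly on $T$, and the same count proves (c).

| Part | Ingredients in [4] | Ingredients here |
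|---|---|---|
| (a) | Cut identity; a nowhere-zero eigenvector from Zorn's lemma; infinite multiplicity of eigenvalues, from [2] | Cut identity |
| (b) | Auxiliary bipartite graph; comparison of its kernel and spectral measures with those of $T$; covers of diverging girth; method of moments | Cut identity; rank–nullity |
| (c) | Finite-dimensional count; covers of diverging girth; weak convergence | The same rank–nullity computation |

**Borrowed ideas.** The cut identity (1) below appears in the proof of [4, Lemma 4.1], which extends a result of Fiedler [7]. There it is applied only to edges inside the support. Lemma 2 is the standard rank–nullity theorem for Murray–von Neumann dimension [10, §1.1]. Inequality (3) is a form of the infinite Gallai lemma of [5]. The finite-dimensional count for (d) is that of [4, §6]. All of these are proved below.

Beyond basic facts about Hilbert spaces and graph coverings, the proof quotes only the polar decomposition [12, Theorem VI.10]. This says that a bounded operator $B$ factors uniquely as $U(B^*B)^{1/2}$, where $U$ is a partial isometry with $\ker U=\ker B$. Moreover, $U^*U$ and $UU^*$ are the orthogonal projections onto $(\ker B)^\perp$ and $\overline{\operatorname{ran}B}$.

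## 3. Proof of Theorem 1

Write $\widetilde Y=\pi^{-1}(Y)$ and $H_{xy}=(H\delta_y)(x)$. Inner products are linear in the second argument.

### 3.1. Rank–nullity

The deck group $\Gamma$ acts freely and transitively on each fibre. It acts on $\ell^2(T)$ by unitaries that commute with $H$. For a closed $\Gamma$-invariant subspace $W$ with orthogonal projection $P_W$, define

$$
\dim_\Gamma W=\sum_{x\in F}\|P_W\delta_x\|^2 .
$$

Since $P_W$ commutes with $\Gamma$, the number $\|P_W\delta_x\|$ depends only on $\pi(x)$. Thus $\dim_\Gamma W$ does not depend on the choice of $F$, and it vanishes only when $W=0$. It is additive on orthogonal sums, and hence monotone. By definition, $\dim_\Gamma K=m$ and $\dim_\Gamma\ell^2(\widetilde Y)=|Y|$.

**Lemma 2.** For every closed $\Gamma$-invariant subspace $W$,

$$
\dim_\Gamma(K\cap W)=\dim_\Gamma W-\dim_\Gamma\overline{HW}.
$$

*Proof.* Let $U$ be the partial isometry in the polar decomposition of $HP_W$. By uniqueness, $U$ commutes with $\Gamma$. The projections $U^*U$ and $UU^*$ have ranges $W\ominus(K\cap W)$ and $\overline{HW}$. These two spaces have the same dimension, because

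$$
\sum_{x\in F}\|U\delta_x\|^2
=\sum_{x,y\in F}\sum_{\gamma\in\Gamma}|\langle\delta_{\gamma y},U\delta_x\rangle|^2
=\sum_{x,y\in F}\sum_{\gamma\in\Gamma}|\langle\delta_y,U\delta_{\gamma^{-1}x}\rangle|^2
=\sum_{y\in F}\|U^*\delta_y\|^2. \qquad\square
$$

### 3.2. The cut identity

Let $f\in K$ and let $xy$ be an edge of $T$. Removing this edge splits $T$ in two. Let $f^{xy}$ equal $f$ on the side containing $x$, and $0$ on the other side. Then

$$
Hf^{xy}=H_{yx}f(x)\,\delta_y-H_{xy}f(y)\,\delta_x. \tag{1}
$$

Indeed, any vertex other than $x,y$ lies on the same side as all its neighbours, so $Hf^{xy}$ vanishes there. At $x$, the term $H_{xy}f(y)$ has been removed from the sum $(Hf)(x)=0$. At $y$, only the term $H_{yx}f(x)$ remains.

### 3.3. Proof of (a)

For $f\in K$ we have $f(x)=\langle P\delta_x,f\rangle$. Since $\|P\delta_x\|$ is constant on fibres,

$$
x\in\widetilde X\iff P\delta_x\ne0\iff f(x)\ne0\text{ for some }f\in K .
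$$

Let $C$ be a component of $T[\widetilde X]$. For an edge $xy$ of $C$, choose $f\in K$ with $f(x)\ne0$ and apply $P$ to (1). Since $PH=0$ and $H_{yx}f(x)\neq0$, we find that $P\delta_y$ is a multiple of $P\delta_x$. As $C$ is connected,

$$
\text{the vectors }P\delta_x\ (x\in C)\text{ are multiples of a single unit vector }u\in K. \tag{2}
$$

For $x\in C$, this gives $|u(x)|=|\langle P\delta_x,u\rangle|=\|P\delta_x\|>0$. Hence

$$
\sum_{x\in C}\|P\delta_x\|^2\le\|u\|^2=1. \tag{3}
$$

The summands are positive and take at most $|V|$ different values, so $C$ is finite.

A cycle in $G[X]$, traversed repeatedly, would lift to an infinite path in $T[\widetilde X]$. Therefore $G[X]$ is a forest. A cover of a tree is a disjoint union of copies of that tree, so $\pi$ identifies each component $S$ of $G[X]$ with some $C$ as above.

The vector $u$ vanishes at all neighbours of $C$ outside $C$, because they are not in $\widetilde X$. So $u|_C$ is a nowhere-zero $\lambda$-eigenvector of $A_S$.

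Finally, apply (2) with $S$ in place of $G$. The tree $S$ is its own universal cover, and we have just shown that its Aomoto set is all of $S$. By (2), the projection onto $\ker(A_S-\lambda)$ has rank one. $\square$

### 3.4. Proof of (b) and (c)

For an admissible set $Y$, consider the closed $\Gamma$-invariant subspace

$$
W_Y=\{f\in\ell^2(\widetilde Y): Hf=0\text{ on }\widetilde Y\}.
$$

The graph $T[\widetilde Y]$ is a disjoint union of copies of the components $S$ of $G[Y]$, and $W_Y$ is the orthogonal sum of the $\lambda$-eigenspaces of these copies. Choosing $F$ to contain one whole copy of each $S$ gives

$$
\dim_\Gamma W_Y=\sum_S\dim\ker(A_S-\lambda)\ge\operatorname{cc}(Y).
$$

Also $HW_Y\subseteq\ell^2(\widetilde{\partial Y})$, so $\dim_\Gamma\overline{HW_Y}\le|\partial Y|$. By Lemma 2,

$$
m\ \ge\ \dim_\Gamma(K\cap W_Y)\ =\ \dim_\Gamma W_Y-\dim_\Gamma\overline{HW_Y}\ \ge\ \operatorname{cc}(Y)-|\partial Y|. \tag{4}
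$$

If $m=\operatorname{ind}Y$, then $K\ominus(K\cap W_Y)$ has dimension zero. Thus $K\subseteq W_Y$, and so $X\subseteq Y$. This proves (c).

Now take $Y=X$. We have $K\subseteq W_X$ by the definition of $X$, and $\dim_\Gamma W_X=\operatorname{cc}(X)$ by (a). To get equality throughout (4), it remains to show that $HW_X$ is dense in $\ell^2(\widetilde{\partial X})$.

Let $y\in\widetilde{\partial X}$. Since $\pi$ is a covering, $y$ has a neighbour $x\in\widetilde X$. Choose $f\in K$ with $H_{yx}f(x)=1$. As $f(y)=0$, the cut identity reads

$$
Hf^{xy}=\delta_y .
$$

The vector $f^{xy}$ is supported in $\widetilde X$, and $\delta_y$ vanishes on $\widetilde X$, so $f^{xy}\in W_X$. Hence $HW_X$ contains $\delta_y$ for every $y\in\widetilde{\partial X}$. This proves (b). $\square$

### 3.5. Proof of (d)

This is the same count in finite dimensions. Given $k\times k$ unitary matrices $R_e$ with $R_{\bar e}=R_e^{-1}$, define $A_{G,R}$ on functions $V\to\mathbb C^k$ by replacing each $a_e$ with $a_eR_e$.

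Let $S$ be a component of $G[X]$, with $\lambda$-eigenvector $\zeta$. Since $S$ is a tree, there are unitaries $g_v$ with $g_{t(e)}=R_eg_{o(e)}$ on all edges of $S$. For each $\xi\in\mathbb C^k$, the function $v\mapsto\zeta(v)g_v\xi$, extended by zero off $S$, satisfies the eigenvalue equation of $A_{G,R}$ at every vertex outside $\partial X$.

As $S$ and $\xi$ vary, these functions span a space of dimension $k\operatorname{cc}(X)$. The operator $A_{G,R}-\lambda$ maps this space into the functions supported on $\partial X$. Therefore

$$
\dim\ker(A_{G,R}-\lambda)\ge k\operatorname{cc}(X)-k|\partial X|=km .
$$

Taking $k=1$ and $R_e=1$ gives the claim for $A_G$. The operator of an $n$-sheeted cover is $A_{G,R}$ with permutation matrices $R_e$. These preserve both the constant vectors and the vectors of sum zero in $\mathbb C^n$. The two restrictions have $k=1$ and $k=n-1$, which gives the remaining claims. $\square$

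This completes the proof of Theorem 1.

## 4. Point spectrum is rare

For completeness we also derive [4, Theorem 3.5]. Fix the multigraph $G$ and let $(a,b)$ range over the real vector space $\mathbb R^N$ of all Hermitian weights and real potentials. Zero weights are now allowed.

**Theorem 3.** Suppose that $G$ contains a cycle and that every vertex has at least $d$ distinct neighbours. Then the set $\mathcal P\subseteq\mathbb R^N$ of parameters for which $A_T$ has an eigenvalue is closed and semialgebraic, of codimension at least $\max\{d-1,1\}$.

We use the following standard facts (see [15, Chapter 2] for the semialgebraic ones). The $j$th smallest eigenvalue $\theta_j$ of a Hermitian matrix is a continuous semialgebraic function of its entries. The graph of a semialgebraic map on $\mathbb R^r$ has dimension $r$. The dimension of a finite union of semialgebraic sets is the largest of their dimensions.

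*Proof.* A *pattern* is a pair $(Z,Y)$ such that:

* $Z$ is a set of unoriented edges;
* $Y$ lies in one component of $G-Z$ and induces a forest there, with components $S_1,\dots,S_c$;
* $c>|\partial Y|$, where the boundary is taken in $G-Z$.

Let $\mathcal P_{Z,Y}$ be the set of parameters for which $a$ vanishes on $Z$ and the matrices $A_{S_1},\dots,A_{S_c}$ have a common eigenvalue.

We claim that $\mathcal P=\bigcup\mathcal P_{Z,Y}$. If $a$ vanishes on $Z$, then $A_T$ is a direct sum of copies of the universal-cover operators of the components of $G-Z$, each occurring at least once. For the inclusion $\subseteq$, take $Z$ to be the set of all edges of weight zero and apply Theorem 1(a),(b). The inclusion $\supseteq$ follows from (4), whose proof did not use that the weights are nonzero.

Each $\mathcal P_{Z,Y}$ is a finite union of sets of the form

$$
\{a|_Z=0,\quad \theta_{j_1}(A_{S_1})=\dots=\theta_{j_c}(A_{S_c})\}. \tag{5}
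$$

For $2\le i\le c$, pick $v_i\in S_i$. As linear coordinates for the potential on $S_i$, use $s_i=b_{v_i}$ and the differences $b_v-s_i$ for $v\ne v_i$. The eigenvalue equations in (5) become

$$
s_i=\theta_{j_1}(A_{S_1})-\theta_{j_i}(A_{S_i}-s_i),\qquad 2\le i\le c .
$$

In these coordinates the matrices $A_{S_1}$ and $A_{S_i}-s_i$ do not depend on $s_2,\dots,s_c$. So (5) is the graph of a continuous semialgebraic map on $\mathbb R^{N-2|Z|-(c-1)}$. It follows that $\mathcal P$ is closed and semialgebraic, and that

$$
\operatorname{codim}\mathcal P=\min_{(Z,Y)}\bigl(2|Z|+c-1\bigr)\ \ge\ \min_{(Z,Y)}\bigl(|Z|+|\partial Y|\bigr).
$$

Fix a pattern. If $Z$ and $\partial Y$ were both empty, connectedness would give $Y=V$, and $G$ would be a forest. Hence $|Z|+|\partial Y|\ge1$.

Next, choose a vertex $v$ of the tree $S_1$ with at most one neighbour in that tree. Each of its other neighbours in $G$ lies in $\partial Y$ or is joined to $v$ by an edge of $Z$. Hence $|Z|+|\partial Y|\ge d-1$. $\square$

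## References

1. K. Aomoto, *Point spectrum on a quasi homogeneous tree*, Pacific J. Math. 147 (1991), 231–242.
2. N. Avni, J. Breuer and B. Simon, *Periodic Jacobi matrices on trees*, Adv. Math. 370 (2020); arXiv:1911.02612.
3. J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig and B. Simon, *A useful formula for periodic Jacobi matrices on trees*, Proc. Natl. Acad. Sci. USA 121 (2024), e2315218121; arXiv:2309.00437.
4. J. Banks, J. Garza-Vargas and S. Mukherjee, *Point spectrum of periodic operators on universal covering trees*, Int. Math. Res. Not. 2022, no. 22, 17713–17744; arXiv:2008.03318.
5. F. Bencs and A. Mészáros, *Atoms of the matching measure*, arXiv:2005.12107.
6. J. Breuer and N. Y. Levi, *The point spectrum of periodic quantum trees*, arXiv:2603.08362.
7. M. Fiedler, *Eigenvectors of acyclic matrices*, Czechoslovak Math. J. 25 (1975), 607–618.
8. W. Li, M. Magee, M. Sabri and J. Thomas, *Eigenvalues of maximal abelian covers*, arXiv:2508.17332.
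9. P. A. Linnell, *Division rings and group von Neumann algebras*, Forum Math. 5 (1993), 561–576.
10. W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.
11. T. Mai, R. Speicher and S. Yin, *The free field: realization via unbounded operators and Atiyah property*, arXiv:1905.08187.
12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, revised edition, Academic Press, 1980.
13. J. Salez, *Spectral atoms of unimodular random trees*, J. Eur. Math. Soc. 22 (2020), 345–363; arXiv:1609.09374.
14. T. J. Spier, *Eigenvalues of universal covers and the matching polynomial*, Electron. J. Combin. 33(2) (2026), P2.63; arXiv:2510.05041.
15. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
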